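\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}
\algnotext{EndLoop}
\algnotext{EndIf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\NW}{\operatorname{NW}}
\newcommand{\MMS}{\operatorname{MMS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\case}[1]{\medskip\noindent\emph{\underline{#1}}}

\begin{document}

\title{\bf EFX and Pareto Optimality for\\ Personalized Two-Value Submodular Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the allocation of indivisible goods among agents who distinguish only two levels of value. If the valuations are additive and everyone uses the same two values, then maximizing the Nash welfare is known to give an allocation that is envy-free up to any good (EFX) and Pareto optimal. This rule fails when the two values depend on the agent, and it also fails when the valuations are submodular. We prove that, for positive values, an EFX and Pareto optimal allocation exists under both generalizations at once, and we compute it in polynomial time. The additive special case settles an open problem of Jin and Tao. The same allocation attains a constant fraction of the maximum Nash welfare, and it is groupwise maximin share fair whenever each agent's high value is a multiple of her low value. Finally, we show that existence fails if we allow a third value, drop submodularity, or let the low value of one agent be zero.
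\end{abstract}

\section{Introduction}\label{sec:intro}

When indivisible goods are divided among agents, one would like the outcome to be both fair and efficient. The standard efficiency requirement is \emph{Pareto optimality} (PO): no agent can be made better off without hurting another. A central fairness requirement is \emph{envy-freeness up to any good} (EFX) \citep{GMT14,CKMPSW19}: no agent prefers a proper subset of another agent's bundle to her own bundle.

In general these requirements cannot be met. EFX allocations need not exist for submodular valuations \citep{AMM26}. For additive valuations their existence is open, and they may all fail to be PO \citep{PR20}, even when every value is positive \citep{MRT26}. It is therefore natural to ask for which valuations the two can be had together.

\citet{ABFHV21} gave one of the main answers. They proved that if the valuations are additive and all values come from a common set $\{a,b\}$, then every allocation of \emph{maximum Nash welfare} (MNW) is EFX. Such an allocation is also PO. Their model has since been extended in two directions, and their theorem survives in neither.

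In the first direction, each agent $i$ has her own pair of values $a_i>b_i$. EFX allocations still exist \citep{JT25,BMP25}, but an MNW allocation may be only a $2/3$-approximation of EFX \citep{LWZ26}. \citet{JT25} asked whether EFX and PO are compatible here. In the second direction, the valuations are submodular with two possible marginal values. Then an MNW allocation need not even be envy-free up to one good (EF1) \citep{CVZ23}. In this work we treat both extensions together, using a market in place of the Nash welfare.

\subsection{Our contribution}

We consider submodular valuations in which all marginal values of agent $i$ lie in $\{a_i,b_i\}$, where $a_i>b_i>0$.

\begin{itemize}
\item Every such instance has an allocation that is EFX and PO, and we compute one in polynomial time (Theorem~\ref{thm:main}). For additive valuations this answers the question of \citet{JT25}, in both its existential and its algorithmic form. For submodular valuations, to our knowledge, even the existence of EFX allocations was not known.

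\item The same allocation gives every agent her \emph{groupwise maximin share} (GMMS) up to less than one low value, and exactly if $a_i/b_i$ is an integer (Theorem~\ref{thm:gmms}). For integer ratios, the earlier guarantees we know of are exact pairwise maximin share \citep{BMP25} and $2/3$-GMMS \citep{LWZ26} for additive valuations, and $2/5$ of the maximin share for submodular valuations with common values \citep{CVZ23}. The EFX and GMMS guarantees extend to $b_i=0$ (Corollary~\ref{cor:zero}).

\item The Nash welfare of this allocation is at least $e^{-2/e}>0.47$ times the maximum (Theorem~\ref{thm:nash}). Some constant loss is unavoidable for EFX allocations.

\item None of the three hypotheses of Theorem~\ref{thm:main} (two values, submodularity, positivity) can be dropped, already for two agents (Theorem~\ref{thm:tight}). In particular, for submodular valuations with $k$ positive marginal values, EFX and PO are always compatible if and only if $k\le 2$.
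\end{itemize}
We do not settle whether EFX allocations, with no efficiency requirement, exist for additive valuations with three values.

\subsection{Related work}

For additive valuations with two common values, EFX and \emph{fractional} PO can be achieved in polynomial time; see \citet{GM23} and the correction by \citet{LZ26}. With personalized values, EFX and fractional PO are incompatible \citep{JT25}, so that approach does not extend. EFX and PO allocations also exist for positive additive valuations over two types of goods \citep{DDIS26}, and for matroid rank valuations \citep{BEF21}. Maximin share allocations exist for matroid rank valuations \citep{BV21} and for additive valuations with two values \citep{F22}. For general submodular valuations even EF1 and PO are incompatible \citep{MS26,CN26}. By a follow-up of Teh, discussed in the latter paper, this remains so with positive marginal values. The point of our counterexamples is that they use so few values.

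Several ingredients of our proof have precedents. Markets with nearly equal budgets were used for fair division by \citet{B11}, and bounding envy by comparing spending is the approach of \citet{BKV18}. We split each bundle into an independent set and a remainder, as \citet{CVZ23} do. Our auction is in the tradition of ascending auctions for substitutes \citep{GS00}, and an agent who exhausts her budget in it plays the role of a frozen agent in the \textsc{Match\&Freeze} algorithm of \citet{ABFHV21}. The budget is located by parametric search \citep{M79}.

\section{Preliminaries and Notation}\label{sec:prelim}

An instance consists of a set $N$ of $n$ agents, a set $M$ of $m\ge1$ goods, and a valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\varnothing)=0$ for each agent. The \emph{marginal value} of a good $g\notin S$ is $v_i(S\cup\{g\})-v_i(S)$. We call an instance
\begin{itemize}
\item \emph{submodular} if no marginal value increases when $S$ grows;
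\item \emph{2-value} if each agent $i$ has numbers $a_i>b_i\ge0$ such that all her marginal values lie in $\{a_i,b_i\}$;
\item \emph{positive} if, in addition, $b_i>0$ for every $i$.
\end{itemize}
Note that the two values may depend on the agent. Our algorithm is given the rational numbers $a_i,b_i$ and value oracles. The existence results hold for real values as well.

An \emph{allocation} $\bfA=(A_i)_{i\in N}$ is a partition of $M$ into possibly empty bundles. Its \emph{Nash welfare} is $\NW(\bfA)=(\prod_i v_i(A_i))^{1/n}$. For $i\in Q\subseteq N$, let $\MMS_i(Q)$ be the maximum of $\min_\ell v_i(Y_\ell)$ over all partitions of $\bigcup_{j\in Q}A_j$ into bundles $Y_1,\dots,Y_{|Q|}$.

\begin{defn}
An allocation $\bfA$ is
\begin{itemize}
\item \emph{EFX} if $v_i(A_i)\ge v_i(A_j\setminus\{g\})$ for all $i,j\in N$ and all $g\in A_j$;
\item \emph{PO} if no allocation $\bfY$ has $v_i(Y_i)\ge v_i(A_i)$ for all $i$, with at least one strict inequality;
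\item \emph{GMMS} \citep{BBKN18} if $v_i(A_i)\ge\MMS_i(Q)$ whenever $i\in Q\subseteq N$.
\end{itemize}
\end{defn}
\noindent This is the stronger of the two usual versions of EFX, also called EFX$_0$.

In a submodular 2-value instance, the function $\rk_i(S)=(v_i(S)-b_i|S|)/(a_i-b_i)$ is submodular with marginal values in $\{0,1\}$. Hence it is the rank function of a matroid, as observed by \citet{CVZ23}. A set $S$ is \emph{independent for $i$} if $\rk_i(S)=|S|$. In a positive instance we rescale each valuation so that
\[
v_i(S)=|S|+(r_i-1)\rk_i(S),\qquad r_i=a_i/b_i>1 .
\]
We use the following standard facts; see \citet{S03}.
\begin{itemize}
\item[(F1)] \emph{Matroid union.} Given integers $d_i\ge0$, the maximum of $\sum_i|I_i|$ over disjoint sets $I_i$, where $I_i$ is independent for $i$ and $|I_i|\le d_i$, equals $\min_{S\subseteq M}\big(\sum_i\min\{d_i,\rk_i(S)\}+|M\setminus S|\big)$. Optimal sets can be found in polynomial time.
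\item[(F2)] \emph{Greedy algorithm.} In a matroid with real weights, the greedy algorithm finds an independent set of maximum weight. Every such set avoids the elements of negative weight and, for each $\theta\ge0$, contains a basis of the set of elements of weight greater than $\theta$.
\item[(F3)] \emph{Symmetric exchange.} If $T,T'$ are bases and $u\in T\setminus T'$, then there is $u'\in T'\setminus T$ such that $T-u+u'$ and $T'-u'+u$ are both bases.
\item[(F4)] A submodular function can be minimized in polynomial time.
\end{itemize}

\section{EFX and Pareto Optimality for 2-Value Instances}\label{sec:main}

This section proves our main result.

\begin{theorem}\label{thm:main}
Every positive submodular 2-value instance has an allocation that is EFX and PO, and such an allocation can be computed in polynomial time.
\end{theorem}

We give all agents the same budget $B$ and price every good at $1$ or more. Each agent buys a cheap independent set and then adds goods of price $1$ until she has spent between $B-1$ and $B$. Removing any good from a bundle then makes it affordable to everyone, which is the source of EFX. We first make this precise. We then find suitable prices for each $B$, and finally choose $B$ so that exactly $m$ goods are bought.

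\subsection{When do prices imply EFX?}

For prices $p:M\to[1,\infty]$, write $p(S)=\sum_{g\in S}p(g)$ and define
\[
\pi_i(k)=\inf\big\{t\in\mathbb R:\rk_i(\{g:p(g)\le t\})\ge k\big\},\qquad c_i(k)=\pi_i(1)+\dots+\pi_i(k),
\]
with $\inf\varnothing=\infty$ and $c_i(0)=0$. The sequence $\pi_i$ is nondecreasing, and the $j$-th cheapest good of a set independent for $i$ costs at least $\pi_i(j)$. Therefore every bundle $Y$ with $\rk_i(Y)=h$ satisfies
\begin{equation}\label{eq:cost}
p(Y)\ge c_i(h)+|Y|-h .
\end{equation}

\begin{defn}\label{def:eq}
An \emph{equilibrium} $(B,p,\bfI)$ consists of a budget $B\ge1$, finite prices $p\ge1$, and disjoint sets $I_i$, each independent for its agent, such that, with $k_i=|I_i|$:
\begin{itemize}
\item[(E1)] every good outside $\bigcup_jI_j$ has price $1$, and $p(I_i)=c_i(k_i)\le B$ for every $i$;
\item[(E2)] $\pi_i(k_i)\le r_i$ for every $i$ with $k_i\ge1$;
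\item[(E3)] $\pi_i(k_i+1)\ge r_i$ or $c_i(k_i+1)\ge B$, for every $i$.
\end{itemize}
The \emph{filler number} $s_i$ is the least nonnegative integer with $c_i(k_i)+s_i\ge B-1$.
\end{defn}

By the minimality of $s_i$, the \emph{spending} $\sigma_i=c_i(k_i)+s_i$ satisfies
\begin{equation}\label{eq:window}
B-1\le\sigma_i\le B,\qquad\text{and }\sigma_i=B\text{ only if }c_i(k_i)=B .
\end{equation}

\begin{defn}
An allocation $\bfA$ is \emph{$\eps$-supported} by an equilibrium $(B,p,\bfI)$ if, for every $i$,
\[
I_i\subseteq A_i,\qquad |A_i\setminus I_i|\le s_i,\qquad p(A_i)\ge B-1-\eps .
\]
It is \emph{supported} if for every $\eps>0$ it is $\eps$-supported by some equilibrium.
\end{defn}

\begin{lemma}\label{lem:demand}
Let $\bfA$ be $\eps$-supported by $(B,p,\bfI)$ and let $i\in N$. Then $p(A_i)\le B$ and $v_i(A_i)\ge p(A_i)$. Moreover, every bundle $Y$ satisfies at least one of the following:
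\begin{itemize}
\item[(a)] $v_i(Y)-v_i(A_i)\le p(Y)-p(A_i)$;
\item[(b)] $\rk_i(Y)>k_i$, \ $p(Y)\ge c_i(k_i+1)\ge B$, and $p(Y)>p(A_i)$.
\end{itemize}
\end{lemma}

\begin{proof}
The goods of $A_i\setminus I_i$ lie in no $I_j$, so they have price $1$. Hence $p(A_i)\le\sigma_i\le B$. Let $h=\rk_i(Y)$. Using $\rk_i(A_i)\ge k_i$ and \eqref{eq:cost}, we get
\[
v_i(A_i)-p(A_i)\ge\sum_{j=1}^{k_i}\big(r_i-\pi_i(j)\big),\qquad
v_i(Y)-p(Y)\le\sum_{j=1}^{h}\big(r_i-\pi_i(j)\big).
\]
By (E2), the terms with $j\le k_i$ are nonnegative. This gives $v_i(A_i)\ge p(A_i)$, and it gives (a) when $h\le k_i$. If $h>k_i$ and $\pi_i(k_i+1)\ge r_i$, then the terms with $j>k_i$ are nonpositive, and (a) holds again.

In the remaining case, \eqref{eq:cost} and (E3) give $p(Y)\ge c_i(k_i+1)\ge B$. By \eqref{eq:window}, either $p(A_i)<B$ or $p(A_i)=c_i(k_i)<c_i(k_i+1)$. Either way $p(Y)>p(A_i)$, so (b) holds.
\end{proof}

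\begin{lemma}\label{lem:fair}
Every supported allocation is EFX and PO.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and an equilibrium that $\eps$-supports $\bfA$. A bundle $Y=A_j\setminus\{g\}$ with $g\in A_j$ has $p(Y)\le B-1$. So (a) applies and gives $v_i(Y)-v_i(A_i)\le\eps$. Since $\eps$ is arbitrary, $\bfA$ is EFX.

Under either (a) or (b), $v_i(Y)\ge v_i(A_i)$ implies $p(Y)\ge p(A_i)$, and $v_i(Y)>v_i(A_i)$ implies $p(Y)>p(A_i)$. The bundles of a Pareto improvement would thus have total price greater than $p(M)$, which is impossible.
\end{proof}

\subsection{An auction for a fixed budget}

Let $U=N\times\{1,\dots,m\}$. We call $(i,k)\in U$ a \emph{unit} and think of it as the request of agent $i$ for a $k$-th independent good. For $T\subseteq U$, let $d_i(T)$ be the number of units of $i$ in $T$, and put
\[
\Phi(T,S)=\sum_{i\in N}\min\{d_i(T),\rk_i(S)\}+|M\setminus S|,\qquad R(T)=\min_{S\subseteq M}\Phi(T,S).
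\]
A \emph{realization} of $T$ is a family of disjoint sets $I_i$, each independent for its agent, with $|I_i|=d_i(T)$.

\begin{lemma}\label{lem:units}
The function $R$ is the rank function of a matroid on $U$, whose independent sets are the sets that have a realization. The function $\Phi(T,\cdot)$ has a unique inclusion-wise largest minimizer $C(T)$. We have $C(\varnothing)=M$, and $T'\subseteq T$ implies $C(T)\subseteq C(T')$. All these objects can be computed in polynomial time.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:joint}
\Phi(T,S)+\Phi(T',S')\ge\Phi(T\cup T',S\cap S')+\Phi(T\cap T',S\cup S').
\end{equation}
The terms $|M\setminus\cdot|$ contribute equally to both sides. The contribution of agent $i$ to the right side is at most $d_i(T)+d_i(T')$, and at most $\rk_i(S)+\rk_i(S')$. It is also at most $\rk_i(S\cap S')+d_i(T\cap T')$, and hence at most each of $\rk_i(S)+d_i(T')$ and $d_i(T)+\rk_i(S')$. Her contribution to the left side is one of these four sums, which proves \eqref{eq:joint}.

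Choosing $S,S'$ to be minimizers for $T,T'$ shows that $R$ is submodular. Also $R(\varnothing)=0$, and adding a unit raises $R$ by $0$ or $1$. So $R$ is a matroid rank function, and (F1) identifies its independent sets and computes realizations.

If $T'\subseteq T$ and $S,S'$ are minimizers for $T,T'$, then \eqref{eq:joint} shows that $S\cup S'$ is a minimizer for $T'$. For $T'=T$ this proves that $C(T)$ exists, and in general it gives $C(T)\subseteq C(T')$. Clearly $C(\varnothing)=M$. Finally, $C(T)$ is the unique minimizer of the submodular function $(m+1)\Phi(T,S)-|S|$, so (F4) applies.
\end{proof}

Fix $B\ge1$. Given prices $p:M\to[1,\infty]$, the \emph{bid} of a unit is
\begin{equation}\label{eq:bid}
\tau(i,k)=\min\Big\{r_i,\ \max_{0\le h<k}\frac{B-c_i(h)}{k-h}\Big\},
\end{equation}
where terms with $c_i(h)=\infty$ are ignored. To interpret this, consider the strictly increasing function
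\[
t\ \longmapsto\ t+\sum_{j<k}\min\{\pi_i(j),t\}=\min_{0\le h<k}\big(c_i(h)+(k-h)t\big).
\]
The maximum in \eqref{eq:bid} is the positive number $t$ at which this function equals $B$. If $\pi_i(k)$ is finite, the function takes the value $c_i(k)$ at $t=\pi_i(k)$. Writing $U_t=\{u\in U:\tau(u)>t\}$, we obtain three properties.
\begin{itemize}
\item[(B1)] The bid $\tau(i,k)$ is nonincreasing in $k$, and $\tau(i,1)=\min\{r_i,B\}$.
\item[(B2)] The set $U_t$ depends on $p$ only through the truncated prices $\min\{p(g),t\}$.
\item[(B3)] Let $\pi_i(k)$ be finite. If $\pi_i(k)\le\tau(i,k)$, then $\pi_i(k)\le r_i$ and $c_i(k)\le B$. If $\pi_i(k)\ge\tau(i,k)$, then $\pi_i(k)\ge r_i$ or $c_i(k)\ge B$.
\end{itemize}

We call finite prices $p\ge1$ \emph{consistent with $B$} if
\begin{equation}\label{eq:consistent}
\{g:p(g)\le t\}=C(U_t)\qquad\text{for every }t\ge1 .
\end{equation}
Consistent prices are at most $r_{\max}=\max_ir_i$, because $U_{r_{\max}}$ is empty. Both sides of \eqref{eq:consistent} depend on $p$, but (B2) lets us determine the prices from the cheapest upwards.

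\begin{algorithm}[h]
\caption{\textsc{Ascend}$(B)$}\label{alg:ascend}
\begin{algorithmic}[1]
\State $p(g)\gets\infty$ for every $g\in M$; \ $t\gets1$
\Loop
\State Compute $U_t$ from the current prices.
\State Set $p(g)\gets t$ for every $g\in C(U_t)$ with $p(g)=\infty$.
\If{all prices are finite} \Return $p$ \EndIf
\State Recompute the bids, and raise $t$ to the smallest bid greater than $t$.
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:prices}
For every $B\ge1$ there is exactly one price vector $p_B$ consistent with $B$. Algorithm~\ref{alg:ascend} computes it in at most $nm+1$ iterations. The vector $p_B$ and its bids are continuous functions of $B$.
\end{lemma}

\begin{proof}
Let $1=t_1<t_2<\cdots$ be the values taken by $t$. Prices assigned in iteration $\ell$ or later are at least $t_\ell$. By (B2), they do not change $U_t$ for any $t\le t_\ell$. If some price is still infinite after iteration $\ell$, then $C(U_{t_\ell})\ne M$, so $U_{t_\ell}$ is nonempty and $t_{\ell+1}$ is defined.

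By the choice of $t_{\ell+1}$, the final prices satisfy $U_t=U_{t_\ell}$ for $t_\ell\le t<t_{\ell+1}$, and $U_{t_{\ell+1}}\subsetneq U_{t_\ell}$. This bounds the number of iterations. By Lemma~\ref{lem:units}, the goods priced in the first $\ell$ iterations form exactly $C(U_{t_\ell})$. Also, $C(U_t)=M$ from the last value of $t$ onwards. Hence \eqref{eq:consistent} holds.

Suppose that $p\ne p'$ are both consistent. Let $t$ be the least value of $\min\{p(g),p'(g)\}$ over the goods with $p(g)\ne p'(g)$. The two vectors have the same truncation at $t$, so they give the same set $U_t$. By \eqref{eq:consistent}, the same goods have price at most $t$ in both. This contradicts the choice of $t$.

For continuity, let $B_\ell\to B$. As the prices are bounded, it suffices to show that $p=p_B$ whenever $p_{B_\ell}\to p$. For finite prices, $\pi_i(k)$ is either identically infinite or the minimum, over independent sets of size $k$, of the largest price in the set. So the bids are continuous in the budget and the prices. Consequently \eqref{eq:consistent} passes to the limit for every $t>1$ that is neither a limiting price nor a limiting bid. Both sides of \eqref{eq:consistent} are right-continuous step functions of $t$, so it holds for all $t\ge1$. Uniqueness gives $p=p_B$.
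\end{proof}

Next we decide which units to serve. Using the bids at $p_B$, define
\[
\omega(i,1)=r_i,\qquad \omega(i,k)=\tau(i,k)\quad\text{for }k\ge2 .
\]
Then $\tau=\min\{\omega,B\}$. (The distinction between $\omega$ and $\tau$ is a tie-breaking rule that matters only for Theorem~\ref{thm:nash}.) We call $T\subseteq U$ \emph{optimal for $B$} if it maximizes $\sum_{u\in T}(\omega(u)-1)$ among the independent sets of the matroid of Lemma~\ref{lem:units}.

\begin{lemma}\label{lem:equilibrium}
If $T$ is optimal for $B$ and $\bfI$ is any realization of $T$, then $(B,p_B,\bfI)$ is an equilibrium.
\end{lemma}

\begin{proof}
For $t\ge1$, the set $U_t$ is either $\{u:\omega(u)>t\}$ or empty. By (F2), all units of $T$ have $\tau\ge1$, and $|T\cap U_t|=R(U_t)$ for every $t\ge1$.

Fix $t\ge1$, and write $S=\{g:p_B(g)\le t\}=C(U_t)$ and $d_i=d_i(U_t)$. Then
\begin{align*}
\sum_i\min\{k_i,d_i\}\ \ge\ |T\cap U_t|
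&=\sum_i\min\{d_i,\rk_i(S)\}+|M\setminus S|\\
&\ge\sum_i\big(\min\{d_i,\rk_i(S)\}+|I_i\setminus S|\big)\ \ge\ \sum_i\min\{k_i,d_i\}.
\end{align*}
The last inequality holds term by term, since $k_i\le\rk_i(S)+|I_i\setminus S|$. So equality holds throughout. This means that $M\setminus S\subseteq\bigcup_iI_i$, and that for every $i$,
\begin{equation}\label{eq:tight}
\min\{k_i,d_i\}=\min\{d_i,\rk_i(S)\}+|I_i\setminus S| .
\end{equation}
Taking $t=1$ shows that the goods outside $\bigcup_iI_i$ have price $1$.

If $I_i\not\subseteq S$, then \eqref{eq:tight} forces $\rk_i(S)<d_i$. Its right side is then $\rk_i(S)+|I_i\setminus S|\ge k_i$, while its left side is at most $k_i$. Hence
\begin{equation}\label{eq:spans}
I_i\not\subseteq S\quad\Longrightarrow\quad k_i\le d_i\ \text{ and }\ |I_i\cap S|=\rk_i(S).
\end{equation}
In particular, $|I_i\cap S|=\min\{k_i,\rk_i(S)\}$ for every $t\ge1$. So the $j$-th cheapest good of $I_i$ has price $\pi_i(j)$, and $p_B(I_i)=c_i(k_i)$.

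Suppose that $k_i\ge1$. Since $T$ contains $k_i$ units of $i$, (B1) gives $\tau(i,k_i)\ge1$. For $t=\tau(i,k_i)$ we have $d_i<k_i$, so $I_i\subseteq S$ by \eqref{eq:spans}. Thus $\pi_i(k_i)\le\tau(i,k_i)$, and (B3) gives (E2) and the rest of (E1).

Finally, (E3) is trivial if $\pi_i(k_i+1)=\infty$. Otherwise take $t=\pi_i(k_i+1)$. Then $\rk_i(S)>k_i$, so \eqref{eq:tight} gives $d_i\le k_i$. By (B1) we have $\tau(i,k_i+1)\le\pi_i(k_i+1)$, and (B3) gives (E3).
\end{proof}

\subsection{Choosing the budget}

For $T$ optimal for $B$, define the \emph{volume} $V(B,T)=\sum_i(k_i+s_i)$. It does not depend on the realization. If the volume is $m$, then we can give each agent $I_i$ together with $s_i$ of the remaining goods, and this allocation is supported.

By (E1), we have $\sum_ic_i(k_i)=p_B(M)-(m-\sum_ik_i)$. Therefore
\begin{equation}\label{eq:volume}
V(B,T)=m+\sum_i\sigma_i-p_B(M).
\end{equation}
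Moving a unit between two agents may change both of their filler numbers by a lot. The next lemma shows that these changes almost cancel.

\begin{lemma}\label{lem:walk}
Let $T$ and $T'$ be optimal for $B$. Every integer between $V(B,T)$ and $V(B,T')$ is the volume of a set that is optimal for $B$, and such a set can be found in polynomial time.
\end{lemma}

\begin{proof}
We transform $T$ into $T'$ through optimal sets. First delete the units of $T$ with $\omega=1$, one at a time. By (F2), what remains is a basis of $\{u:\omega(u)>1\}$, and the same is true for $T'$. Next, move from the first basis to the second by the exchanges of (F3). The two bases produced by an exchange have the same total weight as the two old ones, so both are optimal. Finally, add the units of $T'$ with $\omega=1$, one at a time.

It suffices to show that each step changes the volume by at most $1$. By \eqref{eq:volume}, the change equals that of $\sum_i\sigma_i$. The spending $\sigma_i$ depends only on $k_i$ and stays in $[B-1,B]$. So the claim is clear if at most one $k_i$ changes.

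Otherwise, some $k_i$ increases by one and some $k_j$ decreases by one. Before the step we have $c_i(k_i)<c_i(k_i+1)\le B$, and so $\sigma_i<B$ by \eqref{eq:window}. Hence $\sigma_i$ falls by less than $1$, if at all. Symmetrically, $\sigma_j<B$ after the step, so $\sigma_j$ rises by less than $1$, if at all. The change of the volume is therefore an integer strictly between $-2$ and $2$.
\end{proof}

Let $T_B$ be the optimal set found by the greedy algorithm with a fixed tie-breaking order, and let $f(B)=V(B,T_B)$. At $B=1$ all filler numbers are zero, so $f(1)\le m$. At $B_{\max}=mr_{\max}+1$ every agent spends at least $mr_{\max}\ge p_B(M)$, so $f(B_{\max})\ge m$ by \eqref{eq:volume}.

\begin{lemma}\label{lem:search}
We can find in polynomial time budgets $1\le B^-<B^+\le B_{\max}$ with $f(B^-)\le m\le f(B^+)$, such that $T_B$ and its filler numbers are constant for $B\in(B^-,B^+)$.
\end{lemma}

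\begin{proof}
To evaluate $f(B)$, we run Algorithm~\ref{alg:ascend}, run the greedy algorithm, and find each $s_i$ by binary search among the integers in $[0,\lceil B_{\max}\rceil]$. This procedure uses $B$ only through polynomially many comparisons. By \eqref{eq:bid}, once the outcomes of the earlier comparisons are fixed, the quantities compared are affine functions of $B$.

The coefficients of these functions have polynomial bit length. Indeed, each new value of $t$ is either some $r_i$, or $B$ minus at most $m$ earlier prices, divided by an integer in $[1,m]$. Let $D$ be a common denominator of the $r_i$. After $\ell\le nm+1$ iterations, the coefficients of the prices are integer multiples of $1/(D(m!)^\ell)$ of absolute value at most $r_{\max}(m+1)^\ell$. The same bit-length bound shows that $f$ can be evaluated in polynomial time at any rational budget.

Now run the procedure with $B$ as an unknown in the interval $(B^-,B^+)$, initially $(1,B_{\max})$. If the outcome of a comparison is not constant on the current interval, then the two affine functions cross at a single interior point $B'$, which has polynomial bit length. Evaluate $f(B')$. Replace $B^-$ by $B'$ if $f(B')\le m$, and replace $B^+$ by $B'$ otherwise. The outcome is constant on the new interval, and we continue. At the end, all budgets in the interval lead to the same run.
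\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:fair}, it suffices to find a supported allocation. Apply Lemma~\ref{lem:search}, and let $T^\circ$, $s_i^\circ$ and $V^\circ$ be the optimal set, the filler numbers and the volume on $(B^-,B^+)$. Put $k_i=d_i(T^\circ)$. Let $B^*=B^+$ if $V^\circ\le m$, and $B^*=B^-$ otherwise.

By the continuity in Lemma~\ref{lem:prices}, the set $T^\circ$ is also optimal for $B^*$, and $c_i(k_i)+s_i^\circ\ge B^*-1$ holds at the prices $p_{B^*}$. So the filler numbers $s_i^*$ of $T^\circ$ at $B^*$ satisfy $s_i^*\le s_i^\circ$. Hence $V^*=V(B^*,T^\circ)\le V^\circ$.

\case{Case I:} $V^\circ\le m$ or $V^*\ge m$.
In the first event we have $V^*\le m\le f(B^*)$. If only the second holds, we have $f(B^*)\le m\le V^*$. Either way, Lemma~\ref{lem:walk} gives a set of volume $m$ that is optimal for $B^*$, and hence a supported allocation.

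\case{Case II:} $V^*<m<V^\circ$.
Choose integers $s_i'$ with $s_i^*\le s_i'\le s_i^\circ$ and $\sum_i(k_i+s_i')=m$. Take a realization $\bfI$ of $T^\circ$, and let $A_i$ consist of $I_i$ and $s_i'$ of the remaining goods. For every $B\in(B^-,B^+)$, the triple $(B,p_B,\bfI)$ is an equilibrium with filler numbers $s_i^\circ\ge s_i'$. As $B$ tends to $B^*$, the price $p_B(A_i)$ tends to $p_{B^*}(A_i)$, which is at least $B^*-1$ because $s_i'\ge s_i^*$. Thus, for every $\eps>0$, the allocation is $\eps$-supported by $(B,p_B,\bfI)$ for $B$ close enough to $B^*$.

\medskip
All steps take polynomial time. For real values the same finite construction proves existence.
\end{proof}

\section{Maximin Shares and Nash Welfare}\label{sec:more}

The prices certify more than EFX and PO. Throughout this section, $\bfA$ is the allocation constructed in the proof of Theorem~\ref{thm:main}. Note that its supporting equilibria all come from optimal sets through Lemma~\ref{lem:equilibrium}.

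\begin{theorem}\label{thm:gmms}
Whenever $i\in Q\subseteq N$, we have $v_i(A_i)\ge\MMS_i(Q)-(1-1/|Q|)\,b_i$. If $a_i/b_i$ is an integer, then $v_i(A_i)\ge\MMS_i(Q)$.
\end{theorem}

\begin{proof}
Recall that we rescaled so that $b_i=1$. Let $q=|Q|$, and fix an equilibrium that $\eps$-supports $\bfA$. In any partition of $\bigcup_{j\in Q}A_j$ into $q$ parts, the cheapest part $Y$ satisfies
\[
p(Y)\le\frac{p(A_i)+(q-1)B}{q}\le B .
\]
If $p(Y)=B$, then $p(A_i)=B$ as well. So alternative (b) of Lemma~\ref{lem:demand} is impossible, and (a) gives
\[
v_i(Y)-v_i(A_i)\le(1-1/q)\big(B-p(A_i)\big)\le(1-1/q)(1+\eps).
\]
Letting $\eps\to0$ proves the first claim. If $r_i$ is an integer, then so are all values of $v_i$, and the second claim follows.
\end{proof}

\begin{corollary}\label{cor:zero}
For every submodular 2-value instance, positive or not, an EFX allocation can be computed in polynomial time. It is also GMMS if, for each $i$, either $b_i=0$ or $a_i/b_i$ is an integer.
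\end{corollary}

\begin{proof}
For each agent with $b_i=0$, replace $v_i=a_i\rk_i$ by $v_i'(S)=|S|+m\rk_i(S)$, whose two values are $m+1$ and $1$. Then $v_i(Y)>v_i(Z)$ implies $v_i'(Y)>v_i'(Z)$. So a violation of EFX or GMMS in the original instance would also be one in the new instance. Now apply Theorems~\ref{thm:main} and~\ref{thm:gmms}.
\end{proof}

We return to positive instances and compare $\bfA$ with an MNW allocation.

\begin{theorem}\label{thm:nash}
For every allocation $\bfY$, we have $\NW(\bfA)\ge e^{-2/e}\,\NW(\bfY)$.
\end{theorem}

\begin{proof}
We may assume that $m\ge n$, since otherwise $\NW(\bfY)=0$. Then EFX and positivity imply that no $A_i$ is empty. Fix an equilibrium that $\eps$-supports $\bfA$ and comes from an optimal set $T$. Write
\[
\gamma=2+\eps,\quad u_i=v_i(A_i),\quad x_i=p(Y_i)/B,\quad h_i=\rk_i(Y_i),\quad \lambda_i=\max\{1,r_i/B\}.
\]
We have $u_i\ge p(A_i)\ge\max\{1,B-1-\eps\}\ge B/\gamma$, and also $u_i\ge k_ir_i$. We claim that
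\begin{equation}\label{eq:nash}
v_i(Y_i)\le u_i\,\max\{1,\gamma x_i\}\;\lambda_i^{[h_i\ge1]-[k_i\ge1]},
\end{equation}
where a bracket is $1$ if its condition holds and $0$ otherwise.

\case{Case I:} $h_i=0$ and $k_i\ge1$.
Here $v_i(Y_i)=|Y_i|\le Bx_i$ and $\lambda_iB=\max\{B,r_i\}\le\gamma u_i$, which gives \eqref{eq:nash}.

\medskip
In the other cases the exponent of $\lambda_i$ is nonnegative, and we apply Lemma~\ref{lem:demand} to $Y_i$.

\case{Case II:} Alternative (a) holds.
Since $u_i\ge p(A_i)$, we get
\[
v_i(Y_i)\le u_i+p(Y_i)-p(A_i)\le u_i\max\{1,p(Y_i)/p(A_i)\}\le u_i\max\{1,\gamma x_i\}.
\]

\case{Case III:} Alternative (b) holds.
Since $\pi_i$ is nondecreasing, $c_i(h_i)\ge h_iB/(k_i+1)$. So \eqref{eq:cost} gives $x_i\ge h_i/(k_i+1)+(|Y_i|-h_i)/B$, and therefore
\[
v_i(Y_i)=r_ih_i+(|Y_i|-h_i)\le\max\{(k_i+1)r_i,B\}\,x_i .
\]
The maximum is at most $\gamma u_i$ if $k_i\ge1$, and it equals $\lambda_iB\le\lambda_i\gamma u_i$ if $k_i=0$. This proves \eqref{eq:nash}.

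\medskip
For $t\ge B$, the units with $\omega>t$ are exactly the units $(i,1)$ with $r_i>t$. By (F2), $T$ contains a basis of this set. Those of its units with $h_i\ge1$ form an independent set, because $\bfY$ provides a realization. Hence
\[
|\{i:h_i\ge1,\ r_i>t\}|\le|\{i:k_i\ge1,\ r_i>t\}| .
\]
Integrating against $dt/t$ over $t\ge B$ gives $\prod_{i:h_i\ge1}\lambda_i\le\prod_{i:k_i\ge1}\lambda_i$.

Now multiply the inequalities \eqref{eq:nash}. Since $\max\{1,z\}\le e^{z/e}$ for $z\ge0$, and $\sum_ix_i=p(M)/B\le n$, we obtain $\NW(\bfY)\le e^{\gamma/e}\NW(\bfA)$. It remains to let $\eps\to0$.
\end{proof}

A constant loss cannot be avoided. Take $3q$ goods and three agents. One values each bundle at its size, and the other two value each nonempty bundle $S$ at $r+|S|-1$. EFX forces all bundles to have size $q$, whereas bundles of sizes $3q-2$, $1$, $1$ are also possible. As $q$ and $r/q$ grow, the ratio of the two Nash welfares tends to $3^{-1/3}<0.7$.

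\section{The Limits of Compatibility}\label{sec:tight}

We now show that each hypothesis of Theorem~\ref{thm:main} is needed. Parts (a) and (b) below build on a four-good configuration that \citet{GHSSY18} used to rule out maximin share allocations. Part (c) is a variation on an example of \citet{PR20}.

\begin{theorem}\label{thm:tight}
In each of the following classes there is an instance with two agents in which no allocation is both EFX and PO:
\begin{itemize}
\item[(a)] submodular instances with all marginal values in $\{1,2,3\}$;
\item[(b)] instances, not necessarily submodular, with all marginal values in $\{1,2\}$;
\item[(c)] submodular 2-value instances with $b_1=0$ and $b_2>0$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $X=\{x_1,x_2,x_3,x_4\}$. The \emph{special pairs} of agent $1$ are $\{x_1,x_2\}$ and $\{x_3,x_4\}$, and those of agent $2$ are $\{x_1,x_3\}$ and $\{x_2,x_4\}$. Every special pair of one agent meets every special pair of the other.

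\case{Part (a):}
For $S\subseteq X$, define $f_i(S)$ by the following table.
\begin{center}
\begin{tabular}{c|cccccc}
$S$ & empty & one good & special pair of $i$ & other pair & three goods & $X$\\ \hline
$f_i(S)$ & $0$ & $3$ & $6$ & $5$ & $7$ & $8$
\end{tabular}
\end{center}
The marginal values at sets of size $0,1,2,3$ lie in $\{3\}$, $\{2,3\}$, $\{1,2\}$, $\{1\}$, respectively, so $f_i$ is submodular. Add three goods $y,z_1,z_2$ that contribute additively. Agent $i$ values $y$ at $3$, $z_i$ at $2$, and $z_{3-i}$ at $1$.

The two utilities sum to at most $11+3+4=18$. Equality holds exactly when each agent $i$ gets $z_i$ and a pair from $X$, and one of the pairs is special for its owner. The resulting utility vectors are $(7,11)$, $(8,10)$, $(10,8)$ and $(11,7)$. None of these allocations is EFX. Indeed, let $i$ be the agent without $y$. She values the two pairs equally and prefers $y$ to $z_i$, so she envies the other bundle even after $z_{3-i}$ is removed.

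In every other allocation the utilities sum to at most $17$. If both are at most $11$, then one of the four vectors above dominates. Otherwise, one agent has utility at least $12$, and hence at least four goods, while the other has utility at most $5$. Any three goods are worth at least $6$ to either agent, so this allocation is not EFX.

\case{Part (b):}
Let $M=X\cup\{y_1,y_2\}$. Put $v_i(S)=|S|+1$ if $|S|\ge4$ or $S$ contains a special pair of $i$, and $v_i(S)=|S|$ otherwise.

Suppose that some agent has at most two goods. If she holds one of her special pairs, then her utility is $3$, while the other bundle without $y_1$ is worth $4$ to her. If not, then her utility is at most $2$, while the other bundle without any one good is worth at least $3$ to her. So in an EFX allocation both agents have three goods, and the utility vector is at most $(4,3)$ or at most $(3,4)$. Giving one agent a special pair of hers and the other agent the rest yields $(5,3)$ or $(3,5)$, and one of these dominates.

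\case{Part (c):}
Let $M=\{x,y_1,y_2,y_3\}$. Agent $1$ gets value $1$ for having $x$, and a further $1$ for having at least one of the goods $y_j$. Agent $2$ is additive, with value $3$ for $x$ and $1$ for each $y_j$.

In a PO allocation, agent $1$ has at most one good $y_j$. She also does not have exactly $\{x\}$, since she could trade it for some $y_j$. If her bundle is $\varnothing$ or $\{y_j\}$, then her utility is at most $1$, and the other bundle has a proper subset worth $2$ to her. If her bundle is $\{x,y_j\}$, then agent $2$ has utility $2$ and prefers $\{x\}$. So no PO allocation is EFX.
\end{proof}

\section{Directions for Future Work}\label{sec:open}

We showed that EFX and PO are compatible for submodular valuations with two positive, agent-dependent marginal values, and that none of these hypotheses can simply be removed. Our counterexamples are not additive, which leaves two gaps for additive valuations. We do not know whether EFX and PO are compatible in 2-value instances where only some of the low values are zero. We also do not know whether they are compatible with three or four positive values; the counterexample of \citet{MRT26} uses five.

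The most interesting question is whether EFX alone can always be achieved for additive valuations with three values. Our auction relies on the fact that an agent who drops a request spends the freed money only on goods of price $1$. With a third value she may instead want several goods that were priced earlier, so the prices can no longer be fixed in a single ascending pass.

Finally, it would be good to know whether exact GMMS allocations exist for non-integer ratios, and where between $e^{-2/e}$ and $3^{-1/3}$ the best Nash welfare guarantee of EFX and PO allocations lies.

\end{document}
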